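\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\WW}{\mathcal{W}_2}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\AR}{\mathcal{A}_R}
\newcommand{\HH}{\mathcal{H}}

\title[Uniqueness for the relativistic Landau equation]{A Short Proof of Uniqueness of Bounded Solutions for the Homogeneous Relativistic Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short deterministic proof of the uniqueness and stability theorem of Strain and Wang for the spatially homogeneous relativistic Landau equation. The proof needs only $p^0F\in L^1([0,T];L^\infty)$, in place of their assumption $(p^0)^7F\in L^1([0,T];L^\infty\cap L^1)$.
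\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The relativistic Landau equation of Beliaev and Budker \cite{BB} describes Coulomb collisions in a dilute plasma whose particles move at speeds comparable to that of light. In the spatially homogeneous case the unknown is a probability density $F(t,p)$ in the momentum $p\in\R^3$, and the equation reads
\begin{equation}\label{Landau}
\partial_tF(p)=\frac12\nabla_p\cdot\int_{\R^3}\Phi(p,q)\big[F(q)\nabla F(p)-F(p)\nabla F(q)\big]\ud q .
\end{equation}
To describe the kernel, let $p^0=\sqrt{1+|p|^2}$ and $q^0=\sqrt{1+|q|^2}$, and put
\[
\gamma(p,q)=p^0q^0-p\cdot q,\qquad \beta(p,q)=\sqrt{1-\gamma^{-2}} .
\]
The Cauchy--Schwarz inequality for $(1,p)$ and $(1,q)$ shows that $\gamma\geq1$, with equality only when $p=q$. The number $\beta\in[0,1)$ is the speed of either particle in the rest frame of the other. Then $\Phi=\Lambda S$, where
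\begin{gather}
\Lambda=\frac{\gamma^2}{p^0q^0}(\gamma^2-1)^{-3/2}=\frac{1}{\beta^3\gamma\, p^0q^0},\label{Lambda}\\
S=(\gamma^2-1)\Id-p\otimes p-q\otimes q+\gamma\,(p\otimes q+q\otimes p).\label{Smatrix}
\end{gather}
This is the kernel of \cite{SW}, where it is written in terms of $\rho=\gamma-1$ and $\tau=\gamma+1$.

Strain and Wang \cite{SW} proved that weak solutions of \eqref{Landau} with $(p^0)^7F\in L^1([0,T];L^\infty\cap L^1)$ are unique, and that they depend continuously on the initial data in the $2$-Wasserstein distance. Their proof has an algebraic part, which consists of weighted case-by-case estimates of the coefficients and their integrals. It also has a probabilistic part, in which two stochastic differential equations driven by a white noise are solved and the laws of the solutions are identified through a martingale problem.

The purpose of this article is to prove their theorem more simply. The algebraic part is replaced by one observation: the diffusion matrix and the drift are $\beta^{-3}UU^\top$ and $\beta^{-3}V$, where $\beta$, $U$, $V$ are \emph{globally} Lipschitz and $|U|+|V|\leq C\beta$. The coefficients thus behave like those of the classical Landau equation, with $\beta$ in the role of $|p-q|$ and with no weights. The probabilistic part is removed, because we test the two weak formulations directly against Kantorovich potentials. The resulting Theorem \ref{MainTheorem} is also stronger than that of \cite{SW}. The weight $(p^0)^7$ becomes $p^0$, and the weighted $L^1$ assumption disappears.

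\subsection{The literature}
Global weak solutions of \eqref{Landau} were constructed by Strain and Taskovi\'c \cite{ST}. For the spatially inhomogeneous problem, see Strain and Guo \cite{SG} near equilibrium, and Henderson, Snelson, Tarfulea and Taskovi\'c \cite{HSTT} for conditional regularity far from equilibrium.

The use of the Wasserstein distance for collisional equations goes back to Tanaka \cite{Tanaka}. Fournier and Gu\'erin \cite{FG} applied it to the classical Landau equation with soft potentials, and Fournier \cite{Fournier} treated bounded solutions in the Coulomb case. From \cite{Fournier} and \cite{SW} we keep the general plan, which is to factor the kernel, to combine a size bound with a Lipschitz bound, and to conclude by a logarithmic Gronwall lemma. Fournier and Perthame \cite{FP} explain how to phrase couplings as equations in doubled variables. In 2026 Caja-Lopez \cite{Caja} gave an analytic version of Fournier's proof for a class of equations with singular convolution coefficients, by solving a parabolic equation for a curve of couplings. The same paper contains a dual approach, which is presented as formal and does not cover the Coulomb case. The argument below solves no auxiliary evolution equation.

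Differentiating a transport cost by freezing its Kantorovich potentials is a known device; see Ambrosio, Gigli and Savar\'e \cite{AGS} and Alfonsi, Corbetta and Jourdain \cite{ACJ}. The closest precedent for Section \ref{sec:main} is the work of Alfonsi, Jourdain and Kohatsu-Higa \cite{AJK}. They use Alexandrov Hessians of the potentials and second order optimality, formally for uniformly elliptic diffusions and rigorously for their Euler schemes. The way in which we test the two Hessians on the columns of two square roots comes from the theory of viscosity solutions \cite{CIL}.

\subsection{Notations}
We write $\|f\|_{L^r_s}=\|(p^0)^sf\|_{L^r(\R^3)}$. The relation $X\lesssim Y$ means $X\leq CY$, where $C$ always denotes an absolute constant. Matrices carry the Frobenius norm. For $a\in\R^3$ we let $[a]$ be the antisymmetric matrix of $\xi\mapsto a\times\xi$, so that
\begin{equation}\label{cross}
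[a][a]^\top=|a|^2\Id-a\otimes a .
\end{equation}

Let $\HH(f,\tilde f)$ be the set of couplings of two probability measures $f,\tilde f$ on $\R^3$. For $R\geq1$ put $d_R(p,\tilde p)=\min\{|p-\tilde p|,R\}$. The squared Wasserstein distance, which may be infinite, and its truncation are
\[
\WW^2(f,\tilde f)=\inf_{Q\in\HH(f,\tilde f)}\int|p-\tilde p|^2\ud Q,
\qquad
\DD_R(f,\tilde f)=\inf_{Q\in\HH(f,\tilde f)}\int d_R^2\ud Q .
\]

\begin{definition}
Set $\Psi(0)=0$ and $\Psi(x)=x(1+x)\log(1+1/x)$ for $x>0$.
\end{definition}

Since $\log(1+1/x)=\int_x^{x+1}y^{-1}\ud y$ lies between $\frac1{x+1}$ and $\frac12(\frac1x+\frac1{x+1})$, we have
\[
\Psi'(x)=(1+2x)\log(1+\tfrac1x)-1\geq0,\qquad
\Psi''(x)=2\log(1+\tfrac1x)-\tfrac1x-\tfrac1{x+1}\leq0 .
\]
Thus $\Psi$ is continuous, nondecreasing and concave. It also satisfies
\begin{equation}\label{PsiLower}
\Psi(x)\geq x\max\{1,\log(1/x)\}.
\end{equation}

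\subsection{Weak solutions}
For a test function $\varphi$ let
\begin{equation}\label{LDef}
L\varphi(p,q)=\frac12\Phi(p,q):\nabla^2\varphi(p)+B(p,q)\cdot\nabla\varphi(p),
\qquad B=\Lambda\,(\gamma+1)(q-p).
\end{equation}
We use the same notion of solution as \cite{SW}.

\begin{definition}
A family of probability measures $(F_t)_{t\in[0,T]}$ with bounded first moments is a weak solution of \eqref{Landau} if it belongs to $L^1([0,T];L^\infty)$ and if, for all $\varphi\in C_b^2(\R^3)$ and $t\in[0,T]$,
\begin{equation}\label{weakform}
\int\varphi\ud F_t=\int\varphi\ud F_0+\int_0^t\iint L\varphi(p,q)F_s(p)F_s(q)\ud p\ud q\ud s .
\end{equation}
\end{definition}

One arrives at \eqref{weakform} from \eqref{Landau} by integrating by parts, because $B_i=\frac12\sum_j(\partial_{p_j}-\partial_{q_j})\Phi^{ij}$ by \cite[Lemma 3]{SG}. The proofs use only the explicit formula \eqref{LDef}.

\subsection{Main results}
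Given two weak solutions $F$ and $\tilde F$, we write
\[
M(t)=1+\|F_t\|_{L^\infty_1}+\|\tilde F_t\|_{L^\infty_1}.
\]

\begin{proposition}[Main integral inequality]\label{PropIntegral}
There is an absolute constant $c>0$ with the following property. If $F,\tilde F$ are weak solutions with $M\in L^1([0,T])$, and $R\geq1$, then $D(t)=\DD_R(F_t,\tilde F_t)$ is bounded and measurable, and
\[
D(t)\leq D(0)+c\int_0^tM(s)\Psi(D(s))\ud s,\qquad t\in[0,T].
\]
\end{proposition}

\begin{theorem}[Main theorem]\label{MainTheorem}
Let $T>0$. Two weak solutions of \eqref{Landau} with $M\in L^1([0,T])$ and $\WW(F_0,\tilde F_0)<\infty$ remain at finite distance, and for all $t\in[0,T]$,
\begin{equation}\label{stability}
\frac{\WW^2(F_t,\tilde F_t)}{1+\WW^2(F_t,\tilde F_t)}
\leq\left(\frac{\WW^2(F_0,\tilde F_0)}{1+\WW^2(F_0,\tilde F_0)}\right)^{\exp\left(-c\int_0^tM(s)\ud s\right)} .
\end{equation}
In particular:

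(i) For each initial datum there is at most one weak solution such that $\int_0^T\|F_s\|_{L^\infty_1}\ud s<\infty$.

(ii) If $F$ and $F^n$, $n\geq1$, are weak solutions with
\[
\sup_n\int_0^T\big(\|F_s\|_{L^\infty_1}+\|F^n_s\|_{L^\infty_1}\big)\ud s<\infty
\]
and $\WW(F_0,F_0^n)\to0$, then $\sup_{t\in[0,T]}\WW(F_t,F^n_t)\to0$.
\end{theorem}

Since $\|f\|_{L^\infty_1}\leq\|f\|_{L^\infty_7}$, this contains both parts of the main theorem of \cite{SW}.

\subsection{A summary of the argument}
There are three steps.

\noindent$\bullet$ By duality, $D'(t)$ is at most the average of $L\varphi(p,q)+L\tilde\varphi(\tilde p,\tilde q)$ over two optimally coupled pairs $(p,\tilde p)$ and $(q,\tilde q)$. Here $\varphi,\tilde\varphi$ are Kantorovich potentials at time $t$. They are semiconcave, and the truncation of the cost makes them bounded and Lipschitz. This is enough to use them in \eqref{weakform}, with an inequality in the right direction.

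\noindent$\bullet$ The function $\varphi(p)+\tilde\varphi(\tilde p)-d_R^2(p,\tilde p)$ is maximal at coupled pairs. The first and second order conditions for a maximum bound $L\varphi+L\tilde\varphi$ by the increments of $B$ and of a square root $\Sigma$ of $\Phi$.

\noindent$\bullet$ These increments are controlled by a single kernel, whose integral becomes one-dimensional in the rest frame of one particle. This produces $\Psi$.

Apart from standard measure theory, the only results that the proof takes from the literature are Kantorovich duality and Alexandrov's theorem. Both are stated in Section \ref{sec:duality}.

\section{Dual representation}

\subsection{Decomposition of the kernel $\Phi$}
Put
\[
E=q^0p-p^0q,\qquad h=\sqrt{\gamma\,p^0q^0},\qquad N=\frac{\Id+[q]}{q^0}.
\]
Substituting $|p|^2=(p^0)^2-1$, $|q|^2=(q^0)^2-1$ and $p\cdot q=p^0q^0-\gamma$ in $|E|^2$ gives
\begin{equation}\label{key}
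|E|^2+(p^0)^2+(q^0)^2=2\gamma\,p^0q^0=2h^2 .
\end{equation}
This identity is the source of our pointwise estimates. The square root below is a variant of the one in \cite{SW}. It rests on the expression \eqref{Sform} for $S$, which is due to \cite{ST} and which we rederive.

\begin{proposition}\label{PropDecomp}
For $p\neq q$ we have $\Phi=\Sigma\Sigma^\top$ with $\Sigma=\beta^{-3/2}U$, and $B=\beta^{-3}V$, where
\[
U=[E/h]\,N,\qquad V=\Big(1+\frac1\gamma\Big)\frac{q-p}{p^0q^0}.
\]
\end{proposition}

\begin{proof}
By \eqref{Lambda}, $\Lambda=\beta^{-3}h^{-2}$. This gives the formula for $B$, and it remains to show that $[E]NN^\top[E]^\top=S$. Let $H=p\times q$. By \eqref{cross}, $NN^\top=\Id-q\otimes q/(q^0)^2$. Since $[E]q=q^0H$, we get
\begin{align}
[E]NN^\top[E]^\top&=|E|^2\Id-E\otimes E-H\otimes H\label{Sform}\\
&=(|E|^2-|H|^2)\Id+[H][H]^\top-E\otimes E.\notag
\end{align}
Using \eqref{key} and $[H]=q\otimes p-p\otimes q$, we compute
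\begin{align*}
|H|^2&=\big((p^0)^2-1\big)\big((q^0)^2-1\big)-(p^0q^0-\gamma)^2=|E|^2-(\gamma^2-1),\\
[H][H]^\top&=|q|^2\,p\otimes p+|p|^2\,q\otimes q-(p\cdot q)(p\otimes q+q\otimes p),\\
E\otimes E&=(q^0)^2p\otimes p+(p^0)^2q\otimes q-p^0q^0(p\otimes q+q\otimes p).
\end{align*}
Inserting these three formulas gives \eqref{Smatrix}.
\end{proof}

\subsection{Kantorovich potentials}\label{sec:duality}
Fix $R\geq1$ and probability measures $f,\tilde f$. The cost $d_R^2$ is bounded and continuous. The Kantorovich duality theorem \cite[Theorem 5.10]{Villani} therefore provides a coupling $Q$ attaining $\DD_R(f,\tilde f)$ and real functions $\varphi,\tilde\varphi$, called potentials, such that
\begin{gather}
\varphi(p)=\inf_{\tilde p}\big\{d_R^2(p,\tilde p)-\tilde\varphi(\tilde p)\big\},\qquad
\tilde\varphi(\tilde p)=\inf_{p}\big\{d_R^2(p,\tilde p)-\varphi(p)\big\},\label{conjugate}\\
\varphi(p)+\tilde\varphi(\tilde p)\leq d_R^2(p,\tilde p)\quad\text{everywhere, with equality $Q$-a.e.}\label{contact}
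\end{gather}

Let $\AR$ be the class of bounded, $2R$-Lipschitz functions $\varphi$ on $\R^3$ for which $\varphi(p)-|p|^2$ is concave. Each function $d_R^2(\cdot,\tilde p)$ is $2R$-Lipschitz with oscillation at most $R^2$, and
\[
d_R^2(p,\tilde p)-|p|^2=\min\{|\tilde p|^2-2p\cdot\tilde p,\ R^2-|p|^2\}
\]
is concave in $p$. These properties pass to the infima \eqref{conjugate}, so $\varphi,\tilde\varphi\in\AR$.

Alexandrov's theorem \cite[Section 6.4]{EG} states that a concave function on $\R^3$ has a second order Taylor expansion at almost every point. Hence each $\varphi\in\AR$ satisfies, for a.e.\ $p$,
\begin{equation}\label{Taylor}
\varphi(p+\xi)=\varphi(p)+\nabla\varphi(p)\cdot\xi+\tfrac12\,\xi\cdot\nabla^2\varphi(p)\xi+o(|\xi|^2),
\end{equation}
with $|\nabla\varphi(p)|\leq2R$ and $\nabla^2\varphi(p)\leq2\,\Id$. With these derivatives, \eqref{LDef} defines $L\varphi$ almost everywhere.

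\subsection{Outline of the rest of the article}
Sections \ref{sec:point} and \ref{sec:int} contain the pointwise and the integral estimates, and Section \ref{sec:gronwall} the Gronwall lemma. Proposition \ref{PropIntegral} is proved in Section \ref{sec:main}, and Theorem \ref{MainTheorem} in Section \ref{sec:proof}.

\section{Estimates of the coefficients $\Sigma$ and $B$}\label{sec:point}

\begin{lemma}\label{LemLip}
The functions $\beta$, $U$ and $V$ are globally Lipschitz on $\R^3\times\R^3$, and $|U|+|V|\lesssim\beta$.
\end{lemma}

\begin{proof}
We have $\nabla_p\gamma=E/p^0$, so \eqref{key} gives
\[
|\nabla_p\gamma|^2=\gamma^2-1-(\gamma-q^0/p^0)^2\leq\beta^2\gamma^2 .
\]
By symmetry, the full gradient in $(p,q)$ satisfies $|\nabla\gamma|\leq\sqrt2\,\beta\gamma$. Therefore $|\nabla\beta|=|\nabla\gamma|/(\beta\gamma^3)\leq\sqrt2$ wherever $\beta\neq0$, and the continuous function $\beta$ is Lipschitz. The same bound on $\nabla\gamma$ shows that $1/\gamma$ is Lipschitz and that $|\nabla h|\lesssim h$. The entries of $N$ and $V$ are polynomials in the bounded Lipschitz functions $1/\gamma$, $1/p^0$, $1/q^0$, $p/p^0$, $q/q^0$. Hence $N$ and $V$ are bounded and Lipschitz.

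Next, \eqref{key} gives $p^0+q^0\leq2h$ and
\begin{equation}\label{small}
|E|^2+(p^0-q^0)^2=2(1-1/\gamma)h^2\leq2\beta^2h^2 .
\end{equation}
Since $|\nabla E|\lesssim p^0+q^0$, it follows that $|E/h|\lesssim\beta$ and $|\nabla(E/h)|\lesssim1$. Thus $U$ is Lipschitz and $|U|\lesssim\beta$.

Finally, $q^0(p-q)=E+(p^0-q^0)q$. By \eqref{small} and $\gamma\leq2p^0q^0$,
\[
|p-q|\leq|E|+|p^0-q^0|\leq2\beta h\lesssim\beta\,p^0q^0 ,
\]
so $|V|\lesssim\beta$.
\end{proof}

\begin{proposition}\label{PropDiff}
Let $x=(p,q)$ and $\tilde x=(\tilde p,\tilde q)$, and suppose that $b=\min\{\beta(x),\beta(\tilde x)\}>0$. Then
\begin{align*}
|\Sigma(x)-\Sigma(\tilde x)|&\lesssim b^{-3/2}\min\{|x-\tilde x|,b\},\\
|B(x)-B(\tilde x)|&\lesssim b^{-3}\min\{|x-\tilde x|,b\}.
\end{align*}
\end{proposition}

\begin{proof}
Let $(Z,k)$ be $(U,3/2)$ or $(V,3)$. Mark values at $\tilde x$ with a tilde, and assume by symmetry that $b=\beta\leq\tilde\beta$. By Lemma \ref{LemLip}, both $|\beta^{-k}Z|$ and $|\tilde\beta^{-k}\tilde Z|$ are $\lesssim b^{1-k}$. By the same lemma,
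\[
|\beta^{-k}Z-\tilde\beta^{-k}\tilde Z|
\leq\tilde\beta^{-k}|Z-\tilde Z|+k\beta^{-k-1}(\tilde\beta-\beta)|Z|
\lesssim b^{-k}|x-\tilde x| .\qedhere
\]
\end{proof}

\section{Estimates of the integrals}\label{sec:int}

Both increments in Proposition \ref{PropDiff} will be handled by the kernel
\[
K(r,b)=b^{-3}\,r\min\{r,b\},\qquad r\geq0,\quad 0<b\leq1 .
\]

\begin{proposition}\label{PropInt}
For every probability density $g\in L^\infty_1$, every $p\in\R^3$ and every $r\geq0$,
\[
\int_{\R^3}K\big(r,\beta(p,q)\big)g(q)\ud q\lesssim\big(1+\|g\|_{L^\infty_1}\big)\Psi(r^2).
\]
In particular, taking $r=1$, we have $\int\beta(p,q)^{-2}g(q)\ud q\lesssim1+\|g\|_{L^\infty_1}$.
\end{proposition}

\begin{proof}
We may assume $r>0$. The region $\beta>1/2$ contributes at most $8r^2$. On the remaining region we use $g(q)\leq\|g\|_{L^\infty_1}/q^0$ and pass to the rest frame of $p$. After a rotation $p=(|p|,0,0)$, and this change of variables is the Lorentz boost $q'=(p^0q_1-|p|q^0,q_2,q_3)$. It satisfies $(q')^0=\gamma(p,q)$ and has Jacobian $(q')^0/q^0$. Thus $\ud q/q^0=\ud q'/(q')^0$ and $\beta=|q'|/(q')^0$. Polar coordinates with $|q'|=b/\sqrt{1-b^2}$ now give
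\[
\int_{\beta\leq1/2}K(r,\beta)\frac{\ud q}{q^0}
=4\pi\int_0^{1/2}K(r,b)\frac{b^2\ud b}{(1-b^2)^2}
\lesssim r\int_0^1\min\{r,b\}\frac{\ud b}{b}.
\]
The last expression equals $r^2(1+\log(1/r))$ if $r\leq1$, and equals $r\leq r^2$ if $r\geq1$. We conclude by \eqref{PsiLower}.
\end{proof}

\section{A generalized Gronwall inequality}\label{sec:gronwall}

For our choice of $\Psi$, the classical lemma of Osgood takes an explicit form.

\begin{lemma}\label{LemGronwall}
Let $a\in[0,\infty)$, let $m\geq0$ be integrable on $[0,T]$, and let $D\geq0$ be bounded and measurable. If $D(t)\leq a+\int_0^tm\,\Psi(D)\ud s$ for all $t\in[0,T]$, then
\[
\frac{D(t)}{1+D(t)}\leq\Big(\frac a{1+a}\Big)^{\exp\left(-\int_0^tm\ud s\right)},\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
It suffices to treat $a>0$, since the case $a=0$ follows by letting $a\downarrow0$. The function $Y(t)=a+\int_0^tm\,\Psi(D)\ud s$ is absolutely continuous, with $Y\geq\max\{a,D\}$ and hence $Y'\leq m\Psi(Y)$ a.e. The derivative of $\log\log(1+1/y)$ is $-1/\Psi(y)$, so
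\[
\log\big(1+1/Y(t)\big)\geq e^{-\int_0^tm\ud s}\log(1+1/a).
\]
This is the asserted bound with $Y$ in place of $D$, and $D\leq Y$.
\end{proof}

\section{The main integral inequality}\label{sec:main}

Let $F$, $\tilde F$ and $R$ be as in Proposition \ref{PropIntegral}. For $\varphi\in\AR$, the bounds following \eqref{Taylor} and Lemma \ref{LemLip} give
\begin{equation}\label{Lupper}
L\varphi\leq|\Sigma|^2+2R|B|\leq CR\,\beta^{-2}\quad\text{a.e.}
\end{equation}
By Proposition \ref{PropInt}, whenever $M(t)<\infty$ we may therefore define
\begin{equation}\label{JDef}
J_t(\varphi)=\iint L\varphi(p,q)F_t(p)F_t(q)\ud p\ud q\ \in\ [-\infty,\,CR\,M(t)].
\end{equation}
We define $\tilde J_t$ from $\tilde F$ in the same way.

\begin{lemma}[Semiconcave test functions]\label{LemTest}
(i) For all $\varphi\in\AR$ and $0\leq s<t\leq T$,
\[
\int\varphi\ud F_t-\int\varphi\ud F_s\leq\int_s^tJ_u(\varphi)\ud u .
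\]
(ii) For all $t$ outside a null set that does not depend on $\varphi$, and all $\varphi\in\AR$,
\[
\limsup_{s\uparrow t}\frac1{t-s}\int_s^tJ_u(\varphi)\ud u\leq J_t(\varphi).
\]
The same statements hold for $\tilde F$ and $\tilde J$.
\end{lemma}

The lemma is proved at the end of this section.

\begin{proof}[Proof of Proposition \ref{PropIntegral}]
\emph{Step 1: the derivative of $D$.} Fix $t\in(0,T]$, and let $Q,\varphi,\tilde\varphi$ be an optimal coupling and potentials for $\DD_R(F_t,\tilde F_t)$. Integrating \eqref{contact} against couplings of $F_s$ and $\tilde F_s$ shows that $D(s)\geq\int\varphi\ud F_s+\int\tilde\varphi\ud\tilde F_s$ for all $s$, with equality at $s=t$. By Lemma \ref{LemTest}(i) and \eqref{JDef}, for $s<t$,
\begin{equation}\label{increment}
D(t)-D(s)\leq\int_s^t\big(J_u(\varphi)+\tilde J_u(\tilde\varphi)\big)\ud u\leq CR\int_s^tM(u)\ud u .
\end{equation}
Since $t$ was arbitrary and $0\leq D\leq R^2$, the function $D$ is the sum of an absolutely continuous function and a bounded nonincreasing function. It is therefore measurable and differentiable a.e., and $D(t)\leq D(0)+\int_0^tD'\ud s$. So it suffices to prove
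\begin{equation}\label{goal}
D'(t)\lesssim M(t)\Psi(D(t))\quad\text{for a.e. }t .
\end{equation}

Take $t\in(0,T)$ such that $D'(t)$ exists, $M(t)<\infty$, and Lemma \ref{LemTest}(ii) applies to both solutions. Divide the first inequality of \eqref{increment} by $t-s$ and let $s\uparrow t$. As $Q$ has marginals $F_t$ and $\tilde F_t$, we obtain
\begin{equation}\label{derivative}
D'(t)\leq\iint\big[L\varphi(p,q)+L\tilde\varphi(\tilde p,\tilde q)\big]\,Q(\mathrm dp,\mathrm d\tilde p)\,Q(\mathrm dq,\mathrm d\tilde q).
\end{equation}
The two integrals can be combined because both integrands have integrable positive parts.

\smallskip
\emph{Step 2: the conditions at a maximum.} The marginals of $Q$ have densities. Hence for $Q$-a.e.\ $(p,\tilde p)$, the expansion \eqref{Taylor} holds for $\varphi$ at $p$ and for $\tilde\varphi$ at $\tilde p$, and equality holds in \eqref{contact}. At such a point put $z=p-\tilde p$ if $|p-\tilde p|<R$, and $z=0$ otherwise. In both cases $|z|\leq d_R(p,\tilde p)$, and \eqref{contact} gives
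\[
\varphi(p+\xi)-\varphi(p)+\tilde\varphi(\tilde p+\tilde\xi)-\tilde\varphi(\tilde p)
\leq2z\cdot(\xi-\tilde\xi)+|\xi-\tilde\xi|^2
\]
for all $\xi,\tilde\xi\in\R^3$. (In the second case the left side is at most $R^2-R^2=0$.) Comparing the terms of first and then of second order, we find
\[
\nabla\varphi(p)=2z=-\nabla\tilde\varphi(\tilde p),\qquad
\tfrac12\,\xi\cdot\nabla^2\varphi(p)\xi+\tfrac12\,\tilde\xi\cdot\nabla^2\tilde\varphi(\tilde p)\tilde\xi\leq|\xi-\tilde\xi|^2 .
\]
We also have $p\neq q$ and $\tilde p\neq\tilde q$ almost everywhere for $Q\otimes Q$. Take for $\xi$ and $\tilde\xi$ the $j$-th columns of $\Sigma(p,q)$ and $\Sigma(\tilde p,\tilde q)$, and sum over $j$. Since $\Phi=\Sigma\Sigma^\top$, the integrand in \eqref{derivative} is almost everywhere at most
\begin{equation}\label{pointwise}
|\Sigma(p,q)-\Sigma(\tilde p,\tilde q)|^2+2d_R(p,\tilde p)\,|B(p,q)-B(\tilde p,\tilde q)| .
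\end{equation}

\smallskip
\emph{Step 3: integration.} Let $x,\tilde x,b$ be as in Proposition \ref{PropDiff}, and let $\delta=\max\{d_R(p,\tilde p),d_R(q,\tilde q)\}$. If $\delta<b$, then $\delta<R$, and so $|x-\tilde x|\leq2\delta$. Hence $\min\{|x-\tilde x|,b\}\leq2\min\{\delta,b\}$ in all cases. By Proposition \ref{PropDiff}, the quantity \eqref{pointwise} is at most an absolute constant times
\[
K(\delta,b)\leq\sum_{r\in\{d_R(p,\tilde p),\,d_R(q,\tilde q)\}}\Big[K\big(r,\beta(p,q)\big)+K\big(r,\beta(\tilde p,\tilde q)\big)\Big].
\]
This inequality holds because its left side is one of the terms on the right.

In the terms with $r=d_R(p,\tilde p)$ we integrate first in $(q,\tilde q)$. Each of these terms involves only one marginal of $Q$, so Proposition \ref{PropInt} applies with $g=F_t$ or $g=\tilde F_t$. In the terms with $r=d_R(q,\tilde q)$ we integrate first in $(p,\tilde p)$ and use the symmetry of $\beta$. By Jensen's inequality and the optimality of $Q$, we conclude that
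\[
D'(t)\lesssim M(t)\int\Psi(d_R^2)\ud Q\leq M(t)\Psi(D(t)).
\]
This is \eqref{goal}, with a constant that does not depend on $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemTest}]
By Proposition \ref{PropInt}, the nonnegative function
\[
G_u(p,q)=\beta(p,q)^{-2}F_u(p)F_u(q)
\]
belongs to $L^1([0,T]\times\R^6)=L^1([0,T];L^1(\R^6))$. For $\varphi\in\AR$ we have $J_u(\varphi)=\iint(\beta^2L\varphi)\,G_u$, and $\beta^2L\varphi\leq CR$ by \eqref{Lupper}.

(i) Let $\varphi_\eps$ be the convolution of $\varphi$ with a standard nonnegative mollifier supported in the ball of radius $\eps$. Then $\varphi_\eps\in\AR\cap C_b^2$ and $\varphi_\eps\to\varphi$ uniformly. At a point where \eqref{Taylor} holds, the remainder contributes $o(\eps^{2-k})$ to $\nabla^k\varphi_\eps(p)$, so $\nabla^k\varphi_\eps(p)\to\nabla^k\varphi(p)$ for $k=1,2$. Thus $L\varphi_\eps\to L\varphi$ a.e. By \eqref{weakform},
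\[
\int\varphi_\eps\ud F_t-\int\varphi_\eps\ud F_s=\int_s^t\iint(\beta^2L\varphi_\eps)\,G_u\ud p\ud q\ud u .
\]
Now let $\eps\to0$ and apply Fatou's lemma to $(CR-\beta^2L\varphi_\eps)G_u\geq0$.

(ii) Lebesgue's differentiation theorem holds for integrable functions with values in a Banach space \cite[Section V.5]{Yosida}. Hence, for a.e.\ $t$,
\[
\frac1{t-s}\int_s^tG_u\ud u\to G_t\quad\text{in }L^1(\R^6)\text{ as }s\uparrow t .
\]
The exceptional set depends only on $F$. For such $t$, any $\varphi\in\AR$ and any $n\geq1$, the function $\ell_n=\max\{\beta^2L\varphi,-n\}$ is bounded, so
\[
\limsup_{s\uparrow t}\frac1{t-s}\int_s^tJ_u(\varphi)\ud u
\leq\lim_{s\uparrow t}\frac1{t-s}\int_s^t\Big(\iint\ell_nG_u\Big)\ud u=\iint\ell_nG_t .
\]
By monotone convergence the right side decreases to $J_t(\varphi)$ as $n\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
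We have $\DD_R\leq\WW^2$. Proposition \ref{PropIntegral} and Lemma \ref{LemGronwall}, with $a=\WW^2(F_0,\tilde F_0)$ and $m=cM$, therefore give \eqref{stability} with $\DD_R(F_t,\tilde F_t)$ in place of $\WW^2(F_t,\tilde F_t)$. The right side is less than $1$ and does not depend on $R$. To prove \eqref{stability} and the finiteness of $\WW(F_t,\tilde F_t)$, it is thus enough to check that $\WW^2(f,\tilde f)\leq\sup_R\DD_R(f,\tilde f)$ for all probability measures $f,\tilde f$.

Let $Q_n$ attain $\DD_n(f,\tilde f)$. These couplings have fixed marginals, so they are tight, and a subsequence converges weakly to some $Q\in\HH(f,\tilde f)$. Along this subsequence, for each fixed $R$,
\[
\int d_R^2\ud Q=\lim_n\int d_R^2\ud Q_n\leq\sup_n\DD_n(f,\tilde f).
\]
Letting $R\to\infty$ and using monotone convergence proves the claim.

(i) If $F_0=\tilde F_0$, the right side of \eqref{stability} vanishes. Hence $F_t=\tilde F_t$ for every $t\in[0,T]$.

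(ii) Apply \eqref{stability} with $\tilde F=F^n$. By hypothesis the exponent is at least some $\theta>0$ that does not depend on $n$ or $t$. Therefore
\[
\sup_{t\in[0,T]}\frac{\WW^2(F_t,F^n_t)}{1+\WW^2(F_t,F^n_t)}\leq\WW(F_0,F_0^n)^{2\theta}\longrightarrow0,
\]
and so $\sup_{t\in[0,T]}\WW(F_t,F_t^n)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJ}
A. Alfonsi, J. Corbetta and B. Jourdain, \emph{Evolution of the Wasserstein distance between the marginals of two Markov processes}, Bernoulli \textbf{24} (2018); arXiv:1606.02994.

\bibitem{AJK}
A. Alfonsi, B. Jourdain and A. Kohatsu-Higa, \emph{Optimal transport bounds between the time-marginals of a multidimensional diffusion and its Euler scheme}, Electron. J. Probab. \textbf{20} (2015); arXiv:1405.7007.

\bibitem{AGS}
L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. \textbf{163} (2014), 1405--1490.

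\bibitem{BB}
S. T. Beliaev and G. I. Budker, \emph{The relativistic kinetic equation}, Soviet Physics Dokl. \textbf{1} (1956), 218--222.

\bibitem{Caja}
F.-U. Caja-Lopez, \emph{Uniqueness of bounded solutions to the fuzzy Landau and multiespecies Landau equations}, preprint (2026), arXiv:2603.27509.

\bibitem{CIL}
M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{EG}
L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{Fournier}
N. Fournier, \emph{Uniqueness of bounded solutions for the homogeneous Landau equation with a Coulomb potential}, Comm. Math. Phys. \textbf{299} (2010), 765--782.

\bibitem{FG}
N. Fournier and H. Gu\'erin, \emph{Well-posedness of the spatially homogeneous Landau equation for soft potentials}, J. Funct. Anal. \textbf{256} (2009), 2542--2560.

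\bibitem{FP}
N. Fournier and B. Perthame, \emph{Transport distances for PDEs: the coupling method}, EMS Surv. Math. Sci. \textbf{7} (2020); arXiv:1903.11349.

\bibitem{HSTT}
C. Henderson, S. Snelson, A. Tarfulea and M. Taskovi\'c, \emph{Global regularity and decay estimates for the relativistic Landau equation}, preprint (2025), arXiv:2505.12017.

\bibitem{SG}
R. M. Strain and Y. Guo, \emph{Stability of the relativistic Maxwellian in a collisional plasma}, Comm. Math. Phys. \textbf{251} (2004), 263--320.

\bibitem{ST}
R. M. Strain and M. Taskovi\'c, \emph{Entropy dissipation estimates for the relativistic Landau equation, and applications}, J. Funct. Anal. \textbf{277} (2019), 1139--1201.

\bibitem{SW}
R. M. Strain and Z. Wang, \emph{Uniqueness of bounded solutions for the homogeneous relativistic Landau equation with Coulomb interactions}, Quart. Appl. Math. \textbf{78} (2020), 107--145; arXiv:1903.05301.

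\bibitem{Tanaka}
H. Tanaka, \emph{Probabilistic treatment of the Boltzmann equation of Maxwellian molecules}, Z. Wahrsch. Verw. Gebiete \textbf{46} (1978), 67--105.

\bibitem{Villani}
C. Villani, \emph{Optimal transport: old and new}, Grundlehren der mathematischen Wissenschaften, vol. 338, Springer, 2009.

\bibitem{Yosida}
K. Yosida, \emph{Functional analysis}, 6th ed., Springer, 1980.

\end{thebibliography}

\end{document}
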